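\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\PSPACE}{\texttt{PSPACE}}
\newcommand{\NP}{\texttt{NP}}
\newcommand{\coNP}{\texttt{coNP}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that One-Clock Priced Timed Games are \PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fearnley, Ibsen-Jensen,
and Savani that computing the value of a one-clock priced timed game is
\PSPACE-hard. Our game consists of a path with one state per quantifier block,
then a Boolean formula, then a gadget that reads bits from the clock. No gadget
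is placed between consecutive quantifiers, and one induction handles all of
them. The proof recovers the known hardness results for the polynomial-time
hierarchy and for planar DAGs of degree three and treewidth three. It also gives
hardness for constant pathwidth.
\end{abstract}

\section{Introduction}

In a \emph{priced timed game}, a minimizer and a maximizer move a token through
a graph while time passes. Each edge has a cost. Each state has a holding rate,
which is the cost of spending one unit of time there. The minimizer tries to
bring the token to a goal cheaply, and the maximizer tries to make this
expensive. The model goes back to~\cite{LMM02,ABM04,BCFL04}.

\paragraph{One-clock priced timed games.}
If there is only one clock, then the value of the game is
computable~\cite{BLMR06}, and exponential time suffices~\cite{R11,HIM13}.
Fearnley, Ibsen-Jensen, and Savani~\cite{FIS20} proved that the problem is
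\PSPACE-hard, even for \emph{simple} priced timed games (SPTGs), which have
neither guards nor clock resets. This is the theorem that we reprove.

Their reduction lays out the assignments of a quantified Boolean formula along
the time axis. It maintains two exact encodings of Boolean functions, one by
peaks and one by troughs of a value function. The variables are brought into
these encodings by shifting and rescaling an auxiliary game. Each quantifier
alternation then passes through four gadgets (an eraser, an extender, a limiter,
and a detector) that convert one encoding into the other.

\subsection{Our contribution}

\paragraph{A shorter reduction.}
We show that neither the encodings nor the conversions are needed. We represent
the truth value of a variable by the sign of a function, which lets us use the
auxiliary game without shifting it. A quantifier block becomes a single state
with a single outgoing edge, whose owner chooses an assignment by waiting.
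Nothing forces a player to stop at a time that represents an assignment
cleanly. We deal with this in the analysis, by an invariant that holds on all
time intervals of a given length, wherever they begin
(Lemma~\ref{lem:main}). Table~\ref{tab:game} lists the entire game.

\paragraph{Restricted games.}
The same construction is hard for the $k$-th level of the polynomial-time
hierarchy with $k+2$ holding rates and $k+1$ non-urgent states. It can also be
made planar and acyclic, with degree three and treewidth three. These are the
bounds of~\cite{FIS20}. We observe in addition that hardness holds for
pathwidth five. The case of constant pathwidth is listed as open
in~\cite[Section~8]{FIS20}.

\subsection{Related work}

The closest work is~\cite{FIS20}. We use none of its results, but we take
several ideas from it. The gadget in Section~\ref{sec:bits} is its family of
games with exponentially many event points, up to scaling and additive
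constants. Relative values, the evaluation of a formula by states at which
nobody waits, the use of $y\vee\neg y$ and $y\wedge\neg y$ to limit the size of
a value, and the graph transformations in Appendix~\ref{app:graph} all appear
there. Our quantifier states are its extenders, and it also leaves unused bits
between quantifier blocks. What is new here is that, with wider gaps between the
blocks, the extenders can be composed directly.

Listing all assignments of a quantified formula along a time axis is an older
idea. Markey and Schnoebelen~\cite{MS03} use it for temporal logic on compressed
paths.

Since~\cite{FIS20}, one-clock games have been shown to remain decidable when
negative weights are allowed~\cite{MPR25}, and the value problem for two clocks
has been shown to be undecidable~\cite{GOVW25}. We are not aware of an earlier
simplification of the \PSPACE{} lower bound.

\section{Definitions}

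\paragraph{SPTGs.}
An SPTG is a finite directed graph whose states are divided into minimizer
states, maximizer states, and goals. Each edge $(s,s')$ has a rational cost
$c(s,s')\ge 0$, and each state $s$ has a rational holding rate $r(s)\ge 0$.
Numbers are written in binary. If the token is at a non-goal state $s$ at time
$t\in[0,1]$, then the owner of $s$ chooses a time $t'\in[t,1]$ and an edge
$(s,s')$. This costs $r(s)(t'-t)+c(s,s')$, and play continues from $s'$ at time
$t'$. The outcome is the total cost incurred until a goal is reached. Every SPTG
is a one-clock priced timed game, so lower bounds for SPTGs carry over.

\paragraph{Values.}
All of our games are acyclic, and the goals are their only sinks. The value is
therefore given by backward induction~\cite{ABM04,BCFL04}: it is $0$ at a goal,
and elsewhere
\begin{equation}\label{eq:val}
\val(s,t)=\opt_{(s,s'),\; t\le t'\le 1}
\bigl[\,r(s)(t'-t)+c(s,s')+\val(s',t')\,\bigr].
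\end{equation}
Here $\opt$ is $\inf$ at a minimizer state and $\sup$ at a maximizer state.
Restricting the players to time-positional strategies, as in~\cite{FIS20}, gives
the same value~\cite{BLMR06,HIM13}.

\paragraph{Negative costs.}
For convenience we allow costs as low as $-1$, and define values
by~\eqref{eq:val}. Negative costs are removed at the end as follows. Let
$\ell(s)$ be the number of edges on a longest path from $s$ to a goal, and add
$\ell(s)-\ell(s')\ge 1$ to the cost of each edge $(s,s')$. All costs become
non-negative, and by~\eqref{eq:val} the value of each state $s$ increases by
exactly $\ell(s)$.

\paragraph{Relative values.}
Our holding rates lie in $[0,2]$, and we measure them against the rate $1$. The
\emph{relative value} is $\rel(s,t)=\val(s,t)-(1-t)$. It equals $t-1$ at a goal,
and elsewhere~\eqref{eq:val} becomes
\begin{equation}\label{eq:rel}
\rel(s,t)=\opt_{(s,s'),\; t\le t'\le 1}
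\bigl[\,(r(s)-1)(t'-t)+c(s,s')+\rel(s',t')\,\bigr].
\end{equation}

\paragraph{Gates.}
A \emph{max gate} is a maximizer state with holding rate $0$. A \emph{min gate}
is a minimizer state with holding rate $2$.

\begin{lemma}\label{lem:gate}
Let $s$ be a max gate (min gate) whose successors have $1$-Lipschitz relative
values. Then $\rel(s,t)$ is the maximum (minimum) of $c(s,s')+\rel(s',t)$ over
the successors $s'$. In particular, it is also $1$-Lipschitz.
\end{lemma}
\begin{proof}
In~\eqref{eq:rel}, a delay of $\delta$ contributes $-\delta$ at a max gate and
$+\delta$ at a min gate, while it changes $\rel(s',\cdot)$ by at most $\delta$.
So $t'=t$ is optimal.
\end{proof}

\section{Reading bits from the clock}
\label{sec:bits}

Define $1$-Lipschitz functions on $[0,1]$ by
\[
u_1(t)=t-\tfrac12, \qquad u_{j+1}(t)=|u_j(t)|-2^{-j-1}.
\]
A \emph{dyadic interval} is a subinterval of $[0,1)$ of the form
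$[a2^{-j},(a+1)2^{-j})$ with integers $a,j\ge0$.

\paragraph{The construction.}
The \emph{ladder} consists of a goal and two states $p_j,\bar p_j$ for each
level $j$. The state $p_1$ is a max gate with an edge of cost $1/2$ to the goal.
The state $\bar p_1$ is a maximizer state with holding rate $2$ and an edge of
cost $-1/2$ to the goal. The state $p_{j+1}$ is a max gate with edges of cost
$-2^{-j-1}$ to both $p_j$ and $\bar p_j$. The state $\bar p_{j+1}$ is a min gate
with edges of cost $2^{-j-1}$ to the same two states.

\begin{lemma}\label{lem:ladder}
The relative values of $p_j$ and $\bar p_j$ are $u_j$ and $-u_j$. On each dyadic
interval of length $2^{1-j}$, the function $u_j$ is linear with slope $\pm1$ and
vanishes at the midpoint.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:gate} gives $\rel(p_1,t)=t-1/2$. At $\bar p_1$, the expression
in~\eqref{eq:rel} is $(t'-t)-1/2+(t'-1)$, whose maximum is $1/2-t$. The higher
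levels follow from Lemma~\ref{lem:gate}, because $\max(u_j,-u_j)=|u_j|$ and
$\min(u_j,-u_j)=-|u_j|$.

The second claim is clear for $j=1$. If it holds for $u_j$ on an interval, then
on each half of that interval $|u_j|$ is linear with slope $\pm1$, and it equals
$2^{-j-1}$ at the midpoint of the half. This is the claim for $u_{j+1}$.
\end{proof}

\paragraph{Bits.}
For $t\in[0,1)$, consider the dyadic interval of length $2^{-j}$ that contains
$t$. We say that \emph{bit $j$} of $t$ is true if $u_j$ is positive in the
interior of this interval, and false if it is negative there. By
Lemma~\ref{lem:ladder}, bit $j$ takes opposite values on the two halves of each
dyadic interval of length $2^{1-j}$. Hence, on a dyadic interval of length
$2^{-j}$, bits $1,\dots,j$ are constant, while bits $j+1,\dots,j+m$ take all
$2^m$ combinations of values, one on each dyadic subinterval of length
$2^{-j-m}$.

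\section{\PSPACE{} lower bound}
\label{sec:pspace}

We reduce from the \PSPACE-complete problem~\cite{SM73} of deciding the truth of
\[
\Phi \;=\; Q_1X_1\;Q_2X_2\cdots Q_kX_k\;\;\varphi(X_1,\dots,X_k).
\]
Each $Q_i$ is $\exists$ or $\forall$, each $X_i$ is a block of $m\ge1$
variables, and $\varphi$ is built from literals using binary $\wedge$ and
$\vee$. The case $m=1$ is enough for \PSPACE-hardness. Larger blocks give the
polynomial-time hierarchy by the same proof.

\paragraph{Overview.}
The token passes through states $s_0,\dots,s_k$. The owner of $s_{i-1}$ chooses
$X_i$ by waiting until the clock displays the desired assignment, and from $s_k$
the formula is evaluated on the bits of the clock. Earlier blocks are stored in
much slower bits than later ones. We can therefore price the waiting so that a
wait long enough to reach every assignment of $X_i$ is almost free, while a wait
as long as the lifetime of an assignment of $X_{i-1}$ is prohibitive.

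A player may still stop just before a bit flips, so that the next player can
change that bit cheaply. We allow this. It only lets the opponent choose between
two assignments in place of one.

\paragraph{The parameters.}
Let
\[
b=m+k+5,\qquad w_i=2^{-ib},\qquad \eta=w_k,\qquad
\lambda_i=\frac{4\eta}{w_{i-1}},\qquad \eps=\frac{\eta}{4(k+1)}.
\]
The variables of $X_i$ are represented by bits $ib-m+1,\dots,ib$, so an
assignment of $X_i$ lasts for time $w_i$. For $1\le i\le k$ we have
$0<\lambda_i<1$ and $2^{m+1}w_i\le w_{i-1}$. The prices of short and long waits
satisfy
\begin{align}
\lambda_i\cdot 2^{m+1}w_i &= 2^{-k-2}\eta\;\le\;\eps, \label{eq:short}\\
\lambda_i\cdot(w_{i-1}-w_i) &\ge \lambda_i w_{i-1}/2\;=\;2\eta. \label{eq:long}
\end{align}

For $0\le i\le k$ and $t\in[0,1)$, let $\sigma_i(t)\in\{1,-1\}$ be the truth
value of $Q_{i+1}X_{i+1}\cdots Q_kX_k\,\varphi$ when $X_1,\dots,X_i$ are read
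from the bits of $t$, where $1$ means true. Then $\sigma_i$ is constant on each
dyadic interval of length $w_i$, and $\sigma_0$ is the truth value of $\Phi$. On
a dyadic interval $I$ of length $2^mw_i$, the blocks $X_1,\dots,X_{i-1}$ are
constant and $X_i$ takes every value. So, for all $t\in I$,
\begin{equation}\label{eq:sigma}
\sigma_{i-1}(t)=\max_{t'\in I}\sigma_i(t')\ \text{ if } Q_i=\exists,
\qquad
\sigma_{i-1}(t)=\min_{t'\in I}\sigma_i(t')\ \text{ if } Q_i=\forall.
\end{equation}

\begin{table}
\centering
\begin{tabular}{lllll}
\toprule
State & Owner & Holding rate & Successors & Cost of each edge\\
\midrule
$s_{i-1}$, if $Q_i=\exists$ & maximizer & $1-\lambda_i$ & $s_i$ & $0$\\
$s_{i-1}$, if $Q_i=\forall$ & minimizer & $1+\lambda_i$ & $s_i$ & $0$\\
\midrule
disjunction & maximizer & $0$ & its two arguments & $0$\\
conjunction & minimizer & $2$ & its two arguments & $0$\\
\midrule
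$p_{j+1}$ & maximizer & $0$ & $p_j,\ \bar p_j$ & $-2^{-j-1}$\\
$\bar p_{j+1}$ & minimizer & $2$ & $p_j,\ \bar p_j$ & $2^{-j-1}$\\
$p_1$ & maximizer & $0$ & goal & $1/2$\\
$\bar p_1$ & maximizer & $2$ & goal & $-1/2$\\
\bottomrule
\end{tabular}
\caption{The game, before negative costs are removed. The state $s_k$ is the
root of the formula, and the literals are the states $p_j$ and $\bar p_j$.}
\label{tab:game}
\end{table}

\paragraph{Evaluating the formula.}
Let $y$ be the variable represented by bit $kb$. We replace $\varphi$ by the
equivalent formula
\[
\bigl(\varphi\wedge(y\vee\neg y)\bigr)\vee(y\wedge\neg y).
\]
Take a ladder with $kb$ levels. The variable represented by bit $j$ corresponds
to the state $p_j$, and its negation to $\bar p_j$. Each disjunction becomes a
max gate and each conjunction a min gate, with edges of cost $0$ to its two
arguments. Let $s_k$ be the gate at the root, let $f_k$ be its relative value,
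and let $d(t)$ be the distance from $t$ to the nearest multiple of~$\eta$.

\begin{lemma}\label{lem:formula}
We have $|f_k|\le\eta$ on $[0,1]$, and $\sigma_k(t)f_k(t)\ge d(t)$ for all
$t\in[0,1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gate}, each gate takes the pointwise maximum or minimum of its
arguments. Thus $f_k=\max(\min(g,|u_{kb}|),-|u_{kb}|)$, where $g$ is the
relative value for the original formula. Lemma~\ref{lem:ladder} gives
$|f_k|\le|u_{kb}|\le\eta$.

Now fix $t\in[0,1)$. By Lemma~\ref{lem:ladder}, $|u_j(t)|$ is the distance from
$t$ to some multiple of $2^{-j}$, so it is at least $d(t)$ for $j\le kb$. Hence
the relative value of a literal is at least $d(t)$ if it is true at $t$, and at
most $-d(t)$ if it is false. This property passes to maxima at disjunctions and
to minima at conjunctions.
\end{proof}

\paragraph{The quantifiers.}
For $1\le i\le k$, add a state $s_{i-1}$ with a single edge, of cost $0$, to
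$s_i$. If $Q_i=\exists$, it is a maximizer state with holding rate
$1-\lambda_i$. If $Q_i=\forall$, it is a minimizer state with holding rate
$1+\lambda_i$. This completes the game. Writing $f_i$ for the relative value of
$s_i$, equation~\eqref{eq:rel} reads
\begin{equation}\label{eq:f}
f_{i-1}(t)=
\begin{cases}
\sup_{t\le t'\le1}\,\bigl[f_i(t')-\lambda_i(t'-t)\bigr] & \text{if } Q_i=\exists,\\[3pt]
\inf_{t\le t'\le1}\,\bigl[f_i(t')+\lambda_i(t'-t)\bigr] & \text{if } Q_i=\forall.
\end{cases}
\end{equation}
In both cases $f_{i-1}(t)$ lies between $\inf f_i$ and $\sup f_i$, since $t'=t$
is allowed. So $|f_i|\le\eta$ for all $i$.

\paragraph{Correctness.}
Let $\theta=\eta/4$ if $Q_k=\exists$, and $\theta=-\eta/4$ if $Q_k=\forall$. We
show that $f_i$ is above $\theta$ where the remaining formula stays true for
time $w_i$, and below $\theta$ where it stays false. The interval in the lemma
need not be dyadic.

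\begin{lemma}\label{lem:main}
Let $0\le i<k$. If $\sigma_i$ is constant on $[t,t+w_i)\subseteq[0,1)$, then
\[
\sigma_i(t)\,\bigl(f_i(t)-\theta\bigr)\ge(i+1)\eps.
\]
\end{lemma}
\begin{proof}
For $i=k,k-1,\dots,1$ in turn, we prove the statement with index $i-1$. We may
assume that $Q_i=\exists$. Indeed, negating $\theta$ and all the functions $f$
and $\sigma$ exchanges $\exists$ and $\forall$ in~\eqref{eq:sigma},
in~\eqref{eq:f}, and in the definition of $\theta$, and it preserves both
Lemma~\ref{lem:formula} and the present statement. We use two facts about $f_i$.
\begin{itemize}
\item[(A)] Each dyadic interval of length $w_i$ on which $\sigma_i=1$ contains a
time $t'$ with $f_i(t')\ge\theta+(i+1)\eps$.
\item[(B)] If $\sigma_i=-1$ on $[t',t'+w_i)\subseteq[0,1)$, then
$f_i(t')\le\theta-(i+1)\eps$.
\end{itemize}
For $i<k$, both follow from the induction hypothesis, with $t'$ the left
endpoint in (A). For $i=k$ we have $\theta=(k+1)\eps=\eta/4$, so (A) asks for
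$f_k(t')\ge\eta/2$ and (B) asks for $f_k(t')\le0$. Both follow from
Lemma~\ref{lem:formula}, with $t'$ the midpoint in (A).

Now let $\sigma_{i-1}$ be constant on $W=[t,t+w_{i-1})\subseteq[0,1)$.

\emph{Suppose that $\sigma_{i-1}=1$ on $W$.} The interval
$[t,t+2^{m+1}w_i)\subseteq W$ contains a dyadic interval of length $2^mw_i$.
By~\eqref{eq:sigma}, that interval has a dyadic subinterval of length $w_i$ on
which $\sigma_i=1$. Take $t'$ in this subinterval as in (A). By~\eqref{eq:short},
\[
f_{i-1}(t)\;\ge\; f_i(t')-\lambda_i(t'-t)\;\ge\;\theta+(i+1)\eps-\eps
\;=\;\theta+i\eps.
\]

\emph{Suppose that $\sigma_{i-1}=-1$ on $W$.} By~\eqref{eq:sigma}, also
$\sigma_i=-1$ on $W$. Consider any $t'\in[t,1]$. If $t'-t\le w_{i-1}-w_i$, then
$[t',t'+w_i)\subseteq W$, and (B) gives $f_i(t')\le\theta-(i+1)\eps$.
Otherwise~\eqref{eq:long} gives
\[
f_i(t')-\lambda_i(t'-t)\;\le\;\eta-2\eta\;\le\;\theta-i\eps,
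\]
because $|\theta|$ and $i\eps$ are both at most $\eta/4$. Taking the supremum
over $t'$ shows that $f_{i-1}(t)\le\theta-i\eps$.
\end{proof}

\paragraph{\PSPACE-hardness.}
Apply Lemma~\ref{lem:main} with $i=0$ and $t=0$. Since $w_0=1$ and
$\val(s_0,0)=1+f_0(0)$, we get
\begin{equation}\label{eq:gap}
\val(s_0,0)\ge1+\theta+\eps\ \text{ if $\Phi$ is true},\qquad
\val(s_0,0)\le1+\theta-\eps\ \text{ if $\Phi$ is false}.
\end{equation}
The game has $O(kb+|\varphi|)$ states, its numbers have $O(kb)$ bits, and it can
be written down in polynomial time. Removing the negative costs and taking the
threshold $\tau=1+\theta+\ell(s_0)$ proves the theorem.

\begin{theorem}\label{thm:pspace}
Given an SPTG, a state $s$, and a rational number $\tau$, it is \PSPACE-hard to
decide whether $\val(s,0)\ge\tau$.
\end{theorem}

For fixed $k$ and alternating quantifiers, deciding $\Phi$ is complete for
$\Sigma_k^p$ if $Q_1=\exists$, and for $\Pi_k^p$ if
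$Q_1=\forall$~\cite{S76,W76}. Our game uses the holding rates $0$ and $2$, and
one more for each block. A state is \emph{urgent} if waiting there is forbidden.
By Lemma~\ref{lem:gate} every gate can be made urgent without changing any
value, which leaves only $\bar p_1$ and $s_0,\dots,s_{k-1}$.

When $k=1$ we may take $\lambda_1=0$. Then $f_0(0)$ is the supremum or infimum
of the continuous function $f_1$, and~\eqref{eq:gap} follows directly from
Lemma~\ref{lem:formula}. Halving all costs and rates turns the rates $\{0,1,2\}$
into $\{0,1/2,1\}$. This proves the following.

\begin{theorem}\label{thm:ph}
For each $k\ge1$, the problem in Theorem~\ref{thm:pspace} is hard for both
$\Sigma_k^p$ and $\Pi_k^p$ on games with $k+2$ holding rates, even if all but
$k+1$ of the non-goal states are urgent. It is \NP-hard and \coNP-hard with
holding rates $\{0,1/2,1\}$.
\end{theorem}

\subsection{Other decision problems}

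In~\cite[Section~5.1]{FIS20}, the hardness of several questions about strategies
is derived from a promise problem, in which the value is known to be one of two
given numbers. Our reduction gives this version too.

The first line of~\eqref{eq:f} can be written as
$f_{i-1}(t)=\sup_{\delta\ge0}[f_i(\min(t+\delta,1))-\lambda_i\delta]$, and the
second line is similar. So every $f_i$ is $1$-Lipschitz, and
Lemma~\ref{lem:gate} applies to gates placed above $s_0$. Add a max gate $z$
with an edge of cost $0$ to $s_0$ and an edge of cost $1+\theta-\eps$ to a new
goal. Add a min gate $z'$ with an edge of cost $0$ to $z$ and an edge of cost
$1+\theta+\eps$ to another new goal. By~\eqref{eq:gap}, $\val(z',0)$ is exactly
$1+\theta+\eps$ if $\Phi$ is true, and exactly $1+\theta-\eps$ if it is false.

\section{Properties of the hard instances}

Apart from the ladder, our game is a tree. If every occurrence of a literal is
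given its own copy of the ladder, then the whole graph is a tree with ladders
attached to its leaves. Appendix~\ref{app:graph} checks that this gives the
following bounds. Planarity and widths refer to the underlying undirected graph.

\begin{theorem}\label{thm:graph}
Theorem~\ref{thm:pspace} holds for planar DAGs with in-degree and out-degree at
most two, total degree at most three, treewidth at most three, and pathwidth at
most five. If total degree four is allowed, one can also require cliquewidth at
most three and rankwidth one.
\end{theorem}

The explicit cliquewidth construction in~\cite{FIS20} is likewise for graphs of
degree four.

\section{Open questions}

We do not know whether one-clock games with cycles can be solved in polynomial
space. For acyclic games this is shown in~\cite{FIS20}. Our reduction, like the
original one, needs a new holding rate for each quantifier block, and it would
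be interesting to know whether a constant number of rates is enough for
\PSPACE-hardness.

\appendix

\section{Graph properties}
\label{app:graph}

We prove Theorem~\ref{thm:graph}. Give each occurrence of a literal a private
copy of the part of the ladder that is reachable from it, including the goal.
This changes no value, and the size stays polynomial. The graph is acyclic, with
in-degree and out-degree at most two. Every edge outside the copies is a bridge,
so planarity and treewidth can be checked on a single copy.

\paragraph{Degree.}
In each copy, put a new max gate in front of every state $p_j$ and $\bar p_j$
below the top level. The new gate takes over the incoming edges of that state,
with their costs, and has one edge of cost $0$ to it. By Lemma~\ref{lem:gate} no
value changes, and every state now has total degree at most three.

\paragraph{Planarity.}
The states $p_{j+1},\bar p_{j+1}$ and the two new gates at level $j$ form a
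$4$-cycle, in which the new gates are opposite each other. (At the top level one
state of this cycle is missing.) Draw these cycles on concentric circles, each
turned by a right angle relative to the previous one, so that the two edges
between consecutive cycles are radial. The states $p_1$ and $\bar p_1$ and the
goal lie along a diameter of the innermost circle. No edges cross. The copy
without the new gates is a contraction of this graph, so it is planar too.

\paragraph{Treewidth and pathwidth.}
With or without the new gates, a copy consists of layers of at most two states,
with edges only between consecutive layers. The unions of two consecutive layers
form a path decomposition of width at most three. So the whole graph has
treewidth at most three.

For pathwidth, we may assume that the original formula $\varphi$ is in
conjunctive normal form, since the problem remains \PSPACE-complete~\cite{SM73}.
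Write the conjunction and each clause as a chain of binary gates. Attaching
graphs of pathwidth at most $q$ to a path, each by one edge, gives pathwidth at
most $q+1$: walk along the path, and list the decomposition of each attached
graph with its point of attachment added to every bag. Hence each clause,
together with its ladders, has pathwidth at most four, as do $y\vee\neg y$ and
$y\wedge\neg y$. All of these are attached to one path, formed by
$s_0,\dots,s_k$ and the chain of conjunctions. The pathwidth is therefore at
most five.

\paragraph{Cliquewidth and rankwidth.}
Without the new gates the degree is at most four, and below the top level of a
copy the states $p_j$ and $\bar p_j$ have the same neighbours. So the graph is
obtained from a tree by repeatedly adding a twin of an existing vertex. Such
graphs are distance-hereditary~\cite{BM86}, and distance-hereditary graphs have
cliquewidth at most three~\cite{GR00} and rankwidth at most one~\cite{O05}.
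\qed

\end{document}
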